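\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Db}{\mathrm{D}^{b}}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{On the Derived Categories of Even and Odd $\IGr(3,N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

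\begin{document}

\begin{abstract}
We construct a full minimal Lefschetz exceptional collection on the Grassmannian $\IGr(3,N)$ of $3$-planes isotropic for a skew form of maximal rank, for every $N\ge6$. If $N\not\equiv2\pmod 3$, it is rectangular and consists of vector bundles. Otherwise its rectangular part consists of vector bundles, and the residual category is generated by $(N-2)/3$ completely orthogonal exceptional objects. For odd $N$ the variety is not homogeneous, and such collections were known only for $N=7$ and $N=9$.
\end{abstract}

\maketitle

\section{Introduction}

A full exceptional collection describes the derived category of a variety by finitely many objects. It is especially useful when it is a \emph{Lefschetz collection}: a sequence of blocks, each contained in the twist of the previous one by $\cO(1)$. On a Fano variety of index $r$, Serre duality allows at most $r$ blocks. A full Lefschetz collection with $r$ blocks whose lengths differ by at most one therefore has the shortest possible first block and the largest possible rectangular part. We call such a collection \emph{minimal}.

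Let $V$ be an $N$-dimensional vector space with a skew form $\omega$ of maximal rank, and let $\IGr(k,N)$ be the variety of isotropic $k$-planes in $V$. It is homogeneous for even $N$. For odd $N$ and $2k<N$ it is a smooth variety on which $\operatorname{Aut}(V,\omega)$ has two orbits \cite{Mi}. On all $\IGr(k,2n)$ the collections of Kuznetsov and Polishchuk \cite{KP} are full and consist of vector bundles, by a theorem of Guseva and Novikov \cite{GN}. Much less is known about minimal Lefschetz collections. Kuznetsov \cite{K08} treated $k=2$. For $k=3$ the known cases are:
\begin{itemize}
\item $N=7$, by Fonarev \cite{F18};
\item $N=8$, by Guseva \cite{G};
\item $N=9$, by Cattani \cite{C};
\item $N=10$ and then general even $N$, by Novikov \cite{N20,N25}.
\end{itemize}

Here we treat all $N\ge 6$ by one method. Put $X=\IGr(3,V)$ and
\[
r=N-2,\qquad \beta=\lfloor r/3\rfloor,\qquad \alpha=r-\beta,\qquad h=\lfloor (N-1)/2\rfloor .
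\]
Then $\dim X=3N-12$ and $\omega_X\cong\cO(-r)$.

\begin{theorem}\label{main}
For every $N\ge6$ there is a collection $\fE$ of equivariant vector bundles on $X$ such that
\begin{equation}\label{rect}
\fE,\ \fE(1),\ \dots,\ \fE(r-1)
\end{equation}
is an exceptional collection with the following properties.
\begin{enumerate}
\item[(i)] If $3\nmid r$, the collection \eqref{rect} is full.
\item[(ii)] If $r=3\beta$, its orthogonal is generated by $\beta$ completely orthogonal exceptional objects. Moreover, there is an object $T$ such that, for every set $J\subset\{0,\dots,r-1\}$ of representatives modulo $\beta$, inserting $T(t)$ before $\fE(t)$ for $t\in J$ gives a full exceptional collection.
\item[(iii)] If $r=3\beta$ and $N$ is even, one can choose $\fE$ and $T$ so that $T$ is a vector bundle.
\end{enumerate}
In particular, $X$ has a full minimal Lefschetz collection. It has a full rectangular one with $r$ blocks if and only if $N\not\equiv2\pmod3$.
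\end{theorem}

For $N=8$ the sets $J=\{0,1\}$ and $J=\{0,3\}$ give the two types of collections in the main theorem of \cite{G}. The theorem is new for all odd $N\ge11$. For even $N$ we claim no priority over \cite{N25}. We do not know whether $T$ can be chosen locally free when $N\equiv5\pmod 6$, and we do not settle the analogous problem for $k\ge4$.

Let $\cU$ be the tautological bundle. Up to twists of its members, $\fE$ consists of the bundles $\Sigma^{a,b}\cU^\vee$ with $0\le b\le\beta-1$ and $b\le a\le\alpha-2$, and of $h-\beta-1$ further bundles. The first family is modelled on Fonarev's upper triangular diagrams \cite{F13}. The second comes from bicomplexes on $\IGr(2,V)$. For even $N$ these are versions of Novikov's secondary staircase complexes \cite{N24}, whose ancestors appear in \cite{K08,G}.

For odd $N$ the Borel--Bott--Weil theorem does not apply to these bicomplexes, and they have torsion cohomology along the closed orbit. We compute their direct images on the ordinary Grassmannian, where almost all terms cancel. This proves semiorthogonality. It also shows that a partial mutation turns the resulting objects into vector bundles. Fullness is then deduced from explicit relations, without using any of the earlier results on $\IGr(3,N)$.

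Sections~\ref{s:pre} and~\ref{s:bbw} contain preliminaries. The bicomplexes are studied in Section~\ref{s:bi}. Sections~\ref{s:rect} and~\ref{s:non} construct the rectangular and non-rectangular parts. Section~\ref{s:full} proves fullness, and Section~\ref{s:app} gives an application to Calabi--Yau categories.

\section{Preliminaries}\label{s:pre}

The ground field $\Bbbk$ is algebraically closed of characteristic zero, and all functors are derived. An object is \emph{built from} a list of objects, its \emph{terms}, if it is an iterated extension of them. We omit shifts when they do not matter.

We write $\LL_\fE$ and $\RR_\fE$ for the mutations through an exceptional collection $\fE$. Mutations preserve exceptionality and fullness. So does moving the first object $E$ of a collection on $X$ to the end as $E(r)$; see \cite{B}.

Suppose that \eqref{rect} is exceptional and generates the subcategory $\cD$. The \emph{residual category} is $\cR=\cD^\perp\simeq\Db(X)/\cD$.

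\begin{proposition}[{\cite[Section 2]{KS}}]\label{rot}
The functor $\tau=\LL_\fE(-\otimes\cO(1))$ is an autoequivalence of $\cR$, and $\tau^t\cong\LL_{\fE,\dots,\fE(t-1)}(-\otimes\cO(t))$ for $0\le t\le r$.
\end{proposition}

An admissible subcategory containing all $\cO(t)$ equals $\Db(X)$, by \cite[Theorem~4]{O}. Finally, for $N\ge6$ we have
\begin{equation}\label{ineq}
2\beta\le\alpha\le2\beta+2,\qquad \beta+1\le h\le2\beta+1,\qquad r-h\ge\beta+1 .
\end{equation}

\section{The Borel--Bott--Weil theorem}\label{s:bbw}

\subsection{Classical Grassmannian}
Let $\cK$ and $\cU$ be the tautological bundles on $\Gr(2,V)$ and $\Gr(3,V)$. For integers $x>y>z$ put
\[
[x,y]=\Sigma^{x-2,\,y-1}\cK^\vee,\qquad [x,y,z]=\Sigma^{x-2,\,y-1,\,z}\cU^\vee .
\]
If the entries are not decreasing, we reorder them. If two entries coincide, the symbol is zero. Twisting by $\cO(1)$ adds $1$ to all entries.

\begin{lemma}\label{bott}
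Let $x_1>x_2>x_3$ and $y_1>y_2>y_3$. If $\Ext^\bullet_{\Gr(3,V)}([x_1,x_2,x_3],[y_1,y_2,y_3])\ne0$, then one of the following holds:
\begin{enumerate}
\item[(0)] $x_1\le y_1$, \ $x_2\le y_2$, \ $x_3\le y_3$;
\item[(1)] $x_1\ge y_3+N$, \ $x_2\le y_1$, \ $x_3\le y_2$;
\item[(2)] $x_1\ge y_2+N$, \ $x_2\ge y_3+N$, \ $x_3\le y_1$;
\item[(3)] $x_a\ge y_a+N$ for all $a$.
\end{enumerate}
If all inequalities in \textup{(0)}, or all in \textup{(1)}, are equalities, then this space is one-dimensional.
\end{lemma}

\begin{proof}
Write the two bundles as $\Sigma^\lambda\cU^\vee$ and $\Sigma^\mu\cU^\vee$, and let $\Sigma^\nu\cU^\vee$ be a summand of $\Sigma^\lambda\cU\otimes\Sigma^\mu\cU^\vee$. By Borel--Bott--Weil it has cohomology only if $\nu_{3-s}\ge-s$ and $\nu_{4-s}\le3-s-N$ for some $0\le s\le3$, where conditions with indices out of range are omitted. The Littlewood--Richardson rule gives Weyl's inequalities $\nu_{3-s}\le\mu_a-\lambda_{s+a}$ and $\nu_{4-s}\ge\mu_{3-s+a}-\lambda_a$. Together these yield condition $(s)$.

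In the two equality cases they force $\nu=0$ and $\nu=(-1,-1,2-N)$ respectively. Each of these is the sum of $\mu$ and a permutation of $-\lambda$, so it occurs once. Its cohomology is one-dimensional.
\end{proof}

\subsection{Isotropic Grassmannian}
Let $Y=\IGr(2,V)$, a smooth hyperplane section of $\Gr(2,V)$. We write $i$ for the embeddings of both $X$ and $Y$ into the Grassmannians, and $i_!$ for the left adjoint of $i^*$. On $Y$ we have $i_!F=i_*F(1)[-1]$, so that
\begin{equation}\label{kos}
i_![x,y]\cong\{[x,y]\to[x+1,y+1]\}\qquad\text{in degrees $0$ and $1$.}
\end{equation}
Let $\FF$ be the variety of isotropic flags $\cK\subset\cU$, with projections $p\colon\FF\to Y$ and $q\colon\FF\to X$. The second one is a $\PP^2$-bundle. Put $L=\cU/\cK$ and
\[
\Psi_e(F)=q_*(p^*F\otimes L^{-e}).
\]
Then $\Psi_e(F)(t)\cong\Psi_{e+t}(F(t))$. By Bott's theorem on the fibres of $q$, the object $\Psi_e[x,y]$ is a shift of $[x,y,e]$. It lies in degree $0$ if $e<y<x$, and in degree $1$ if $y<e<x$.

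\begin{lemma}\label{push}
If $i_!F$ is built from bundles $[x,y]$, then $i_!\Psi_0F$ is built from the corresponding bundles
\[
[x,y,0],\qquad[x+1,y,1],\qquad[x,y+1,1],\qquad[x+1,y+1,2].
\]
\end{lemma}

\begin{proof}
Let $\bar p,\bar q$ be the projections of $\mathrm{Fl}(2,3;V)$. The subvariety $\FF\subset\bar p^{-1}(Y)$ is the zero locus of a regular section of $\cK^\vee\otimes L^{-1}$. Hence $i_!\Psi_0F$ is $\bar q_*$ of the tensor product of $\bar p^*i_!F$ with the Koszul complex $\Lambda^\bullet(\cK^\vee\otimes L^{-1})$. Apply Pieri's rule and Bott's theorem.
\end{proof}

\section{The bicomplexes}\label{s:bi}

\subsection{Koszul and staircase complexes}
For $0\le j\le N-2$ there is an isomorphism $\Lambda^j(V/\cK)\cong\Lambda^{N-2-j}(V/\cK)^\vee(1)$, and the two sides have resolutions
\begin{gather}
0\to S^j\cK\to V\otimes S^{j-1}\cK\to\dots\to\Lambda^jV\otimes\cO\to\Lambda^j(V/\cK)\to0,\label{left}\\
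0\to\Lambda^{N-2-j}(V/\cK)^\vee\to\Lambda^{N-2-j}V^\vee\otimes\cO\to\dots\to S^{N-2-j}\cK^\vee\to0.\label{right}
\end{gather}
We also use the staircase relations of \cite{F13}, in the following form.

\begin{lemma}\label{stair}
Fix $x,e,z$. Modulo the bundles $[x,e,b]$ with $z<b<z+N$, the bundles $[x,e,z]$ and $[x,e,z+N]$ are isomorphic up to shift. Hence a triangulated subcategory containing $[x,e,b]$ for $N$ consecutive values of $b$ contains it for all $b$.
\end{lemma}

\begin{proof}
Let $\ell\subset\cK$ be the tautological line bundle on $\PP_Y(\cK)$. The direct image of $\ell^{2-b}\otimes(\cK/\ell)^{1-x}$ is a shift of $[x,b]$. Twist the exact Koszul complex $\ell^N\to V\otimes\ell^{N-1}\to\dots\to\Lambda^NV\otimes\cO$, push it forward to $Y$, and apply $\Psi_e$.
\end{proof}

\subsection{Construction}
Consider the complex $\cS^\bullet=\{\cK\to V\otimes\cO\to\cK^\vee\}$ on $Y$, in degrees $-1,0,1$. We first resolve its exterior powers on $\Gr(2,V)$.

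Let $\cA=S^\bullet(\cK\oplus\cK^\vee)\otimes\Lambda^\bullet(V\otimes\cO\oplus\Lambda^2\cK)$, a sheaf of supercommutative algebras on $\Gr(2,V)$. Locally, choose a basis $u_1,u_2$ of $\cK$, with dual basis $\xi_1,\xi_2$ and images $v_1,v_2$ in $V\otimes\cO$. Let $\varepsilon$ be the corresponding generator of $\Lambda^2\cK$, and put $f=\omega(v_1,v_2)$. Let $\iota_v$ be contraction with $\omega(-,v)$ on $\Lambda^\bullet V$. Define
\[
\delta=\sum v_a\partial_{u_a},\qquad \theta=\xi_1\partial_{u_2}-\xi_2\partial_{u_1},\qquad
d=\delta+\varepsilon\theta+\sum\xi_a\iota_{v_a}+f\partial_\varepsilon .
\]
The odd derivation $d$ does not depend on the basis. It satisfies $d^2=0$, since $du_1=v_1-\varepsilon\xi_2$, $du_2=v_2+\varepsilon\xi_1$, $dv_1=f\xi_2$ and $dv_2=-f\xi_1$.

Let $\cA_j$ be the part of total degree $j$ in $\cK$, $V$ and $\cK^\vee$, with $\varepsilon$ placed in cohomological degree $-1$. Setting $\varepsilon=f=0$ gives a quasi-isomorphism $\cA_j\to i_*\Lambda^j\cS^\bullet$. Indeed, for the filtration by $\deg_\xi-\deg_u$ the associated graded differential is $f\partial_\varepsilon$.

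Let $\kappa_V$ be contraction with $\omega$ on $\Lambda^\bullet V$, normalized by $[\kappa_V,v]=-\iota_v$. Put $\Delta=\sum\partial_{u_a}\partial_{\xi_a}$ and $\kappa=\Delta+\kappa_V$. We have $[\Delta,d]=\sum\iota_{v_a}\partial_{u_a}=-[\kappa_V,d]$. So $\kappa$ gives morphisms of complexes $\cA_j\to\cA_{j-2}$ and $\Lambda^j\cS^\bullet\to\Lambda^{j-2}\cS^\bullet$. For $1\le\gamma\le N-1$ define
\[
P_\gamma=\operatorname{Ker}\big(\kappa\colon\Lambda^{\gamma-1}\cS^\bullet\to\Lambda^{\gamma-3}\cS^\bullet\big)\otimes\cO_Y(-1).
\]

\subsection{Properties}

\begin{proposition}\label{P}
The complexes $P_\gamma$ have the following properties.
\begin{enumerate}
\item[(a)] $P_\gamma$ is built from rows indexed by $1\le x\le\gamma$. Row $x$ has the terms $\Lambda^{\gamma-x+y}V\otimes[x,y]$ in degree $x+y-1$, for $x-\gamma\le y\le0$. It also lies in the subcategory generated by the $[x,b]$ with $0<b\le x-\gamma+N$.
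\item[(b)] $i_!P_\gamma$ is built from $\Lambda^{N-1-\gamma-c}V^\vee\otimes[c+2,1]$ in degree $c$, for $0\le c\le N-1-\gamma$, and from $\Lambda^{\gamma-1-c}V\otimes[c+2,1]$ in degree $c+1$, for $0\le c\le\gamma-1$.
\item[(c)] If $\gamma>h$, then $P_\gamma$ lies in the subcategory generated by the $P_{\gamma'}$ with $N-\gamma\le\gamma'\le h$.
\item[(d)] If $\gamma\le h$, then $P_\gamma^\vee$ has no cohomology sheaves in negative degrees.
\end{enumerate}
\end{proposition}

\begin{proof}
Give $\cA$ the decreasing filtration by $\deg_\xi-\deg_\varepsilon$. The leading part of $d$ is $\delta+\varepsilon\theta$. The leading part of $\kappa$ is $\Delta$, which is surjective. Hence $\kappa$ is surjective, and its kernel on $\cA_{\gamma-1}$ represents $i_*P_\gamma(1)$.

The kernel of $\Delta$ on $S^s\cK\otimes S^c\cK^\vee$ is $\Sigma^{c,-s}\cK^\vee$. Thus $P_\gamma(1)$ is built from the restrictions to $Y$ of the complexes
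\[
K_c=\Big(\bigoplus_{s\ge0}\Lambda^{\gamma-1-c-s}V\otimes\Sigma^{c,-s}\cK^\vee,\ \delta\Big),\qquad0\le c\le\gamma-1 .
\]
The operator $\theta$ commutes with $\delta$ and $\Delta$, and $\theta(\xi_1^cu_2^s)=s\,\xi_1^{c+1}u_2^{s-1}$. So $\varepsilon\theta$ maps $K_c$ onto $\varepsilon K_{c+1}$, and its kernel is the term with $s=0$.

It follows that $K_c$ is a twist of the truncation of the resolution \eqref{left}, for $j=\gamma-1$, to the terms containing $S^m\cK$ with $m\ge c$. Put $x=c+1$ and $y=-s$. After the twist by $\cO(-1)$, the discarded terms of \eqref{left} are multiples of $[x,b]$ with $0<b<x$. The terms of the resolution \eqref{right} become multiples of $[x,b]$ with $x<b\le x-\gamma+N$. This proves (a).

The graded pieces of the kernel of $\kappa$ on $\cA_{\gamma-1}$ are the complexes $\{K_c\to\varepsilon K_{c+1}\}$ and $\varepsilon K_0$. They are quasi-isomorphic to $\Lambda^{\gamma-1-c}V\otimes S^c\cK^\vee[-c]$ and $\Lambda^{\gamma-1}(V/\cK)(-1)[1]$ respectively. Resolving the last one by \eqref{right} proves (b).

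For (c), let $N$ be even first, so $N=2h+2$. Then $\cS^\bullet$ is quasi-isomorphic to a symplectic bundle of rank $N-4$, and $\kappa$ is contraction with its form. The Lefschetz decomposition of the exterior algebra gives $P_{h+1}\cong0$ and $P_\gamma\cong P_{N-\gamma}[-1]$ for $\gamma>h+1$.

If $N$ is odd, embed $V$ as a hyperplane in a symplectic space $V'$. Let $P'_\gamma$ be the restriction to $Y$ of the corresponding complex on $\IGr(2,V')$. Since $\kappa$ is surjective, there are exact sequences $0\to P_\gamma\to P'_\gamma\to P_{\gamma-1}\to0$. Now $P'_{h+1}\cong0$ and $P'_\gamma\cong P'_{N+1-\gamma}[-1]$ for $\gamma>h+1$. So (c) follows by induction on $\gamma$.

For (d), let $Z\subset Y$ be the locus of planes meeting $\operatorname{Ker}\omega$. It is empty or has codimension $N-3$. Outside $Z$ the complex $\cS^\bullet$ is a bundle of rank $N-4$ with a skew form of rank at least $2h-4$. Contraction is surjective on its $j$-th exterior power for $j\le h-1$. So $P_\gamma$ is a bundle in degree $0$ outside $Z$. The terms of $P_\gamma^\vee$ lie in degrees at least $1-\gamma$, and $\gamma-1\le N-3$. The acyclicity lemma now gives (d).
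\end{proof}

\section{The rectangular part}\label{s:rect}

\subsection{Exceptionality}
Call $x+y-3$ the \emph{size} of $[x,y]$ and of $[x,y,0]$. Let $\fT$ be the collection
\[
[x,y,0],\qquad 0<y<x,\quad y\le\beta,\quad x\le\alpha,
\]
ordered by increasing size. Put $F_\gamma=\Psi_0(P_\gamma)$ and
\[
\fE_0=(F_{\beta+2},\dots,F_h,\ \fT).
\]
By Proposition~\ref{P}(a), $F_\gamma$ has the terms
\begin{equation}\label{Fterms}
\Lambda^{\gamma-x+y}V\otimes[x,0,y]\ \text{ in degree }x+y,\qquad y<0<x,\quad x-y\le\gamma .
\end{equation}

\begin{proposition}\label{exc}
The collection $\fE_0,\fE_0(1),\dots,\fE_0(r-1)$ is exceptional.
\end{proposition}

\begin{proof}
We compute $\Ext^\bullet_X(E,i^*G)=\Ext^\bullet(i_!E,G)$ term by term using Lemma~\ref{bott}.

By \eqref{kos} and Proposition~\ref{P}(b), every $E\in\fE_0$ has the form $\Psi_0F$, where $i_!F$ is built from bundles $[x,y]$ with $1\le y\le\beta+1$ and $y<x\le\alpha+1$. By Lemma~\ref{push}, the terms $[x_1,x_2,x_3]$ of $i_!E(t)$ satisfy
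\[
x_1-x_3\le\alpha+1,\qquad x_2-x_3\le\beta+1,\qquad t\le x_3\le t+2 .
\]
Take a target in $\fT$ and $0\le t\le r-1$. Case (1) of Lemma~\ref{bott} would require $x_1-x_3\ge N-\beta=\alpha+2$. Case (2) would require $x_2-x_3\ge\beta+2$, and case (3) would require $x_3\ge N$. Case (0) requires $t=0$. So $\Ext^\bullet(E(t),\fT)=0$ for $1\le t\le r-1$. For $t=0$, case (0) and \eqref{kos} show that $\fT$ is an exceptional collection.

The terms of $i_!F_\gamma(t)$ are
\begin{equation}\label{Fpush}
[b+t,\,t+1,\,t]\quad\text{and}\quad[b+t,\,t+2,\,t+1],\qquad 2\le b\le N+1-\gamma,
\end{equation}
and those with $b=N+1-\gamma$ occur once. Here $x_3\le t+1$, so the vanishing above also holds for $t=r$. By Serre duality, $\Ext^\bullet(\fT(t),F_\gamma)=0$ for $0\le t\le r-1$.

It remains to compare \eqref{Fpush}, for $0\le t\le N-1-h$, with the terms $[x,0,y]$ of $F_{\gamma'}$. Case (0) fails because $y<0$. Case (2) would require $x-y\ge N-1$, and case (3) would require $t\ge N-\gamma'$. Case (1) requires $x_3=t=0$ and
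\[
N+1-\gamma\ge b\ge y+N\ge N+1-\gamma'.
\]
So it occurs only for $\gamma\le\gamma'$. For $\gamma=\gamma'$ it occurs for exactly one pair of terms, with equalities. Thus $F_{\beta+2},\dots,F_h$ is exceptional, and $\Ext^\bullet(F_\gamma(t),F_{\gamma'})=0$ for $1\le t\le N-1-h$. Since $N-1-h\ge r/2$, Serre duality gives the remaining values of $t$.
\end{proof}

\subsection{Vector bundles}
For even $N$ let $\cS=\cU^\perp/\cU$, and let $\Lambda_j\subset\Lambda^j\cS$ be the primitive part. If $\gamma\le h$, then $P_\gamma(1)$ is the primitive part of $\Lambda^{\gamma-1}(\cK^\perp/\cK)$. Its pullback to $\FF$ has factors $\Lambda_{\gamma-1}$, $\Lambda_{\gamma-3}$ and $L^{\pm1}\otimes\Lambda_{\gamma-2}$. Only the factor containing $L$ contributes to $F_\gamma$, so
\begin{equation}\label{even}
F_\gamma\cong\Lambda_{\gamma-2}(-1)\qquad(N\text{ even},\ 2\le\gamma\le h).
\end{equation}
For odd $N$ a mutation is needed. Let $\fT_s\subset\fT$ consist of the bundles of size less than $s$. If $s\le2\beta-1$, it contains every $[x,y,0]$ with $x>y>0$ of size less than $s$.

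\begin{proposition}\label{bundle}
Let $2\le\gamma\le h$ and $0\le s\le2\beta-1$. If $s\ge\gamma-2$, or if $N$ is even, then $\RR_{\fT_s}(F_\gamma)[s]$ is a vector bundle.
\end{proposition}

\begin{proof}
The bundles $[x,y]$ with $1\le y<x\le N$, ordered by size, form Kapranov's full exceptional collection on $\Gr(2,V)$ \cite{Ka}. Distinct bundles of equal size are orthogonal. Every object is built from these bundles with graded multiplicity spaces, which are cohomological functors of the object. Call an object \emph{positive} if the multiplicity of each bundle of size $m$ lies in degrees at least $m$. Positive objects are closed under extensions.

By \eqref{kos}, the bundles of size less than $s$ form an exceptional collection on $Y$ too, and those of equal size are orthogonal. For $m\le s$ let $Q_m$ be the right mutation of $P_\gamma$ through those of size less than $m$. We claim that $i_!Q_m$ is positive and that $Q_m^\vee$ has no cohomology sheaves below degree $-m$. For $m=0$ this is Proposition~\ref{P}(b),(d).

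Assume the claim for some $m<s$, and consider the triangle
\begin{equation}\label{step}
Q_{m+1}\to Q_m\to\bigoplus_{x+y-3=m}W_{x,y}\otimes[x,y],\qquad W_{x,y}=\Ext^\bullet(Q_m,[x,y])^\vee .
\end{equation}
The object $i_!Q_m$ is left orthogonal to the bundles of size less than $m$. So these do not occur in it, and $W_{x,y}$ is the multiplicity of $[x,y]$. By positivity $W_{x,y}$ lies in degrees at least $m$. By the bound on $Q_m^\vee$ it lies in degrees at most $m$. Hence $W_{x,y}$ is concentrated in degree $m$, which gives the bound for $Q_{m+1}^\vee$. By \eqref{kos}, the new terms of $i_!Q_{m+1}$ have size $m$ and degree $m+1$, or size $m+2$ and degree $m+2$. The claim follows.

Thus $i_!Q_s$ is built from bundles $[x,y]$ of size at least $s$, placed in degrees at least $s$. They satisfy either $y=1$ and $x\le N-1$, or $x\le s+2$. In both cases all nonzero terms in Lemma~\ref{push} have entries in $[0,N-1]$. By Lemma~\ref{bott}, $\Psi_0Q_s$ is left orthogonal to $\fT_s$. Together with \eqref{step} this gives $\Psi_0Q_s\cong\RR_{\fT_s}(F_\gamma)$.

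At a point of $Y$, the derived fibre of $i_!Q_s$ is the sum of the derived fibre of $Q_s$ and its shift by $[-1]$. So the derived fibres of $Q_s$ lie in degrees at least $s$. By base change along $q$, so do those of $\Psi_0Q_s$.

On the other hand, \eqref{step} builds $\Psi_0Q_s$ from $F_\gamma$ and bundles in degrees at most $s$. The object $F_\gamma$ is built from bundles in degrees at most $\gamma-2$ by \eqref{Fterms}, and it is a bundle in degree $0$ for even $N$. Hence all derived fibres of $\Psi_0Q_s$ are concentrated in degree $s$.
\end{proof}

Take $s=h-2$, which is allowed by \eqref{ineq}. Define $\fE$ by mutating all the $F_\gamma$ in $\fE_0$ to the right through $\fT_s$ and shifting them by $s$. Then $\fE$ consists of equivariant vector bundles, and \eqref{rect} is exceptional. From now on $\cD$ denotes the subcategory generated by \eqref{rect}.

\subsection{Some relations}
Fix a triangulated subcategory containing $\cD$, and call its objects \emph{good}. In particular,
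\begin{equation}\label{win}
[x,y,z]\text{ is good if }\ x>y>z,\quad0\le z\le r-1,\quad y-z\le\beta,\quad x-z\le\alpha .
\end{equation}
Call a pair of integers $\{x,y\}$ \emph{saturated} if $[x,y,b]$ is good for all $b$. By Lemma~\ref{stair} it suffices to check $N$ consecutive values of $b$.

\begin{lemma}\label{wall}
Fix $e,w$ and suppose that $[x,y,e]$ is good whenever $y\le w<x$ and $x-y\le h$. Let $\gamma\le N-1$. If all $[x,y,e]$ with $y\le w<x$ and $x-y\le\gamma$ are good, except possibly one with $x-y=\gamma$, then that one is good too.
\end{lemma}

\begin{proof}
By Proposition~\ref{P}(a), $\Psi_e(P_{\gamma'}(w))$ is good for $\gamma'\le h$. By Proposition~\ref{P}(c), so is $\Psi_e(P_\gamma(w))$. Its terms with $x-y=\gamma$ have multiplicity one.
\end{proof}

\begin{lemma}\label{rows}
Let $0\le e\le r-1$, $\beta+2\le\gamma\le\alpha$ and $e<a<e+\gamma$. Suppose that $[x,e,b]$ is good
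\begin{itemize}
\item for $e<x<a$ and $e<b\le x-\gamma+N$, and
\item for $x\ge a$ and $x-\gamma\le b<e$, unless $(x,b)=(a,a-\gamma)$.
\end{itemize}
Then $[a,e,a-\gamma]$ is good.
\end{lemma}

\begin{proof}
Since $N-\alpha=\beta+2$, Proposition~\ref{P}(c) shows that $F_\gamma(e)\in\cD$. In Proposition~\ref{P}(a), twisted by $\cO(e)$, use the second description for the rows $x<a$ and the first for the rows $x\ge a$.
\end{proof}

\begin{lemma}\label{pairs}
Let $\beta\le e\le r-1$ and $1\le m\le\alpha-\beta-1$. Then $[e+m,e,e-\beta-1]\in\cD$. If also $m\le\beta$, the pair $\{e+m,e\}$ is saturated.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{rows} with $a=e+m$ and $\gamma=m+\beta+1$. In its first list, $x-e\le\beta$ and $b\le e+\alpha$. In the second, $b\ge e-\beta$ and $x-b\le\alpha$. So both lists are covered by \eqref{win}.

If $m\le\beta$, then \eqref{win} also covers $[e+m,e,b]$ for $e-\beta\le b\le e+\alpha$. Together with $b=e-\beta-1$, these are $N$ consecutive values.
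\end{proof}

\section{The non-rectangular part}\label{s:non}

In this section $r=3\beta$, so $\alpha=2\beta$ and $\beta\ge2$.

\subsection{Extra objects}
Put $C=[2\beta+1,\beta,0]$. For $\beta-1\le e\le r-1$ let $R_e\in\cR$ be the projection of $C(e)$.

\begin{proposition}\label{res}
We have $\tau R_e\cong R_{e+1}$ for $\beta-1\le e<r-1$, and $\tau^\beta R_e$ is a shift of $R_e$. The objects $R_\beta,\dots,R_{2\beta-1}$ are exceptional and completely orthogonal.
\end{proposition}

\begin{proof}
By \eqref{kos} and Lemma~\ref{push}, the terms of $i_!C(t)$ satisfy
\[
t\le x_3\le t+2,\qquad x_2\le t+\beta+2,\qquad x_2-x_3\le\beta+1 .
\]
Let $\beta\le t\le r-1$. Then $x_3\le\beta$ occurs only for $t=\beta$, in the two terms $[3\beta+1,2\beta,\beta]$ and $[N,2\beta+1,\beta]$. Lemma~\ref{bott} now gives $\Ext^\bullet(C(t),\fT)=0$, and also
\begin{equation}\label{CC}
\dim\Ext^\bullet(C(\beta),C)=1,\qquad\Ext^\bullet(C(t),C)=0\quad\text{for }\beta<t<2\beta .
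\end{equation}
The same lemma and \eqref{Fpush} give $\Ext^\bullet(F_\gamma(t),C)=0$ for $\beta+2\le\gamma\le h$ and $1\le t\le2\beta$. By Serre duality we obtain
\begin{equation}\label{CE}
\Ext^\bullet(\fE(t),C)=0\ \ (1\le t\le2\beta),\qquad\Ext^\bullet(C(t),\fE)=0\ \ (\beta\le t\le r-1).
\end{equation}
The first equality shows that $R_e=\LL_{\fE,\dots,\fE(e)}C(e)$. Hence $\tau R_e\cong R_{e+1}$.

Next let $e=2\beta$. By \eqref{Fterms} and \eqref{win}, $F_{\beta+1}(e)\in\cD$. So $F_{2\beta+1}(e)\in\cD$ by Proposition~\ref{P}(c). Its terms $[x,e,y]$ with $x-e<\beta$ or $e-y<\beta$ lie in $\cD$ by Lemma~\ref{pairs}. The term $[e+\beta,e,e-\beta]$ lies in $\cD$ by \eqref{win}. Two terms remain, each occurring once: $C(\beta)$ and $[e+\beta,e,e-\beta-1]$. By Lemma~\ref{stair} and \eqref{win}, the latter is a shift of $C(2\beta)$ modulo $\cD$. Thus $R_{2\beta}$ is a shift of $R_\beta$, which proves the periodicity.

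Finally, let $R=R_{\beta-1}$ and $\beta\le t<2\beta$. The second equality of \eqref{CE} gives
\[
\Ext^\bullet(\tau^tR,R)\cong\Ext^\bullet(C(\beta-1+t),R)\cong\Ext^\bullet(C(t),C).
\]
Now apply \eqref{CC} and the periodicity.
\end{proof}

\subsection{A vector bundle for even $N$}
This subsection is needed only for Theorem~\ref{main}(iii).

\begin{proposition}\label{Tb}
Let $N=2n$ and $\beta\ge4$. There is a nonzero $R\in\cR$ such that $\RR_{\fT_{\beta-2}}(R)$ is a vector bundle.
\end{proposition}

\begin{proof}
We use the symplectic Borel--Bott--Weil theorem. An irreducible bundle of weight $\lambda$ has cohomology exactly when the entries of $\lambda+(n,\dots,1)$ have distinct nonzero absolute values.

\emph{Construction.} Let $\cS_2=\cK^\perp/\cK$, so that $\FF=\PP_Y(\cS_2)$ is a $\PP^{r-3}$-bundle. Multiplication by the symplectic bivector embeds $\Lambda^{\beta-3}(\cS_2/L)$ into $\Lambda^{\beta-1}(\cS_2/L)$. Let $M$ be the cokernel tensored by $L^\beta$. It is an extension of $L^{\beta-1}\otimes\Lambda_{\beta-2}$ by $L^\beta\otimes\Lambda_{\beta-1}$. Bott's formula for projective space gives
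\begin{equation}\label{M}
p_*(M\otimes L^s)=0\quad(1-\beta\le s\le\beta-2),\qquad p_*(M\otimes L^{\beta-1})\cong\cO_Y[2-2\beta].
\end{equation}
By Borel--Bott--Weil on the fibres, $p_*(\Lambda_{\beta-1}\otimes L^s)$ vanishes for $0\le s\le\beta-2$ and is a shifted line bundle for $s=\beta-1$.

Resolve $\Lambda^{\beta-1}\cS=\Lambda_{\beta-1}\oplus\Lambda^{\beta-3}\cS$ and $\Lambda^{\beta-3}\cS$ using $\cS\cong\{L\to\cS_2\to L^{-1}\}$. By \eqref{M}, only the top term $L^{1-\beta}[1-\beta]$ of the first resolution has nonzero $\Ext^\bullet$ to $M$. So there is a morphism $\phi\colon\Lambda_{\beta-1}[1-\beta]\to M$, unique up to a scalar and hence equivariant, whose restriction to this term generates $p_*(M\otimes L^{\beta-1})$. Then $p_*(\phi\otimes L^{\beta-1})$ is an isomorphism. The cone $M'$ of $\phi$ therefore satisfies
\begin{equation}\label{Mp}
p_*(M'\otimes L^s)=0\qquad(0\le s\le\beta-1).
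\end{equation}
Put $R=(q_*M')^\vee(-1)$. It is built from shifts of the bundles
\begin{equation}\label{fac}
S^a\cU^\vee\otimes\Lambda_j(-1),\qquad(a,j)=(\beta,\beta-1),\ (\beta-1,\beta-2),\ (0,\beta-1).
\end{equation}

By \eqref{even} there is a triangle $F_{\beta+1}[\beta-2]\to R\to B$, where $B=(q_*M)^\vee(-1)$ is a nonzero vector bundle. For $[x,y,0]\in\fT_{\beta-2}$, the bundle $q^*[x,y,0](1)$ is filtered by pullbacks from $Y$ tensored by $L^s$ with $2-\beta\le s\le-1$. By \eqref{M}, $B$ is left orthogonal to $\fT_{\beta-2}$. By Proposition~\ref{bundle}, $\RR_{\fT_{\beta-2}}(R)$ is then an extension of two vector bundles. It remains to prove that $R\in\cD^\perp$.

\emph{Orthogonality to $F_\gamma(t)$.} Let $j'\ge\beta$ and $0\le t\le r-1$. The summands of $\Lambda_j\otimes\Lambda_{j'}$ correspond to diagrams with two columns of lengths $c_1\ge c_2\ge0$. Here $c_1>c_2$. Indeed, their highest weights differ from $(1^{j'})$ in at most $j<j'$ places, and this excludes $(2^c)$.

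In the shifted weight of the corresponding summand of $S^a\cU^\vee\otimes\Lambda_j\otimes\Lambda_{j'}(-t)$, the last $n-3$ entries take all values in $[1,n-1]$ except $n-1-c_2$ and $n-2-c_1$. These two values are not consecutive. The second and third entries are $n-1-t$ and $n-2-t$, both of absolute value at most $n-1$. So there is no cohomology.

\emph{Orthogonality to $\fT(t)$.} Let $[x,y,z]$ be as in \eqref{win}. By Pieri's rule, $[x,y,z]\otimes S^a\cU$ is a sum of bundles $[x',y',z']$ with
\[
z-a\le z'\le z<y'\le y<x'\le x .
\]
The bundle $[x',y',z']^\vee\otimes\Lambda_j(-1)$ has cohomology only if no two of $x',y',z'$ have sum $r$, and each of them that lies in $[1,r-1]$ equals $j+1$ or $r-j-1$. In particular, at most one of them lies in $[1,r-1]$.

If $y\le r-1$, this forces $z'\le0$ and $x'\ge r$. Since $x'-z'\le\alpha+\beta=r$, we get $x'+z'=r$. So all bundles \eqref{fac} are right orthogonal to $[x,y,z]$.

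Now let $y\ge r$. Call an irreducible representation of $\Sp(V)$ \emph{short} if its highest weight has at most two nonzero entries. Equivalently, its shifted weight contains $1,\dots,n-2$. We have $z\ge2\beta$, so $z'\in[1,r-1]$. Hence $\Ext^\bullet([x,y,z],R)$ contains only short representations. By Serre duality it is dual, up to shift, to $\mathrm H^\bullet(\FF,M'\otimes\Sigma^\lambda\cU^\vee)$, where
\[
\lambda=(x-r-1,\ y-r,\ z-r+1),\qquad\lambda_3\ge1-\beta,\qquad\lambda_1-\lambda_3\le2\beta-2 .
\]
We show that this space contains no short representation.

The bundle $q^*\Sigma^\lambda\cU^\vee$ has factors $\Sigma^\nu\cK^\vee\otimes L^s$, where $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\lambda_3$ and $s=|\nu|-|\lambda|\le\beta-1$. Those with $s\ge0$ contribute nothing by \eqref{Mp}. For the others, observe that a weight $(\nu_1,\nu_2,\mu)$ gives no short representation if $\mu$ is a partition with exactly $l\ge1$ parts and $\nu_2>-l$. Indeed, the absolute value $n-1-l$ is then missing from the shifted weight.

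For $s<0$ the term $\Lambda_{\beta-1}$ of $M'$ gives $\mu=(-s,1^{\beta-1})$, so the observation applies. By \eqref{M}, the term $M$ contributes only if $s\le-\beta$. In that case $\nu_2\ge2-\beta$, because $\nu_2=\lambda_3=1-\beta$ would give $-s\le\lambda_1\le\beta-1$. The factors of $M$ give $\mu=(1-s-\beta,1^{\beta-2})$ and $\mu=(-s-\beta,1^{\beta-1})$. The second is acyclic if $s=-\beta$, and in all other cases the observation applies.
\end{proof}

\section{Fullness}\label{s:full}

\begin{proposition}\label{full}
Fix a triangulated subcategory containing $\cD$. Suppose that the pairs $\{e+m,e\}$ are saturated for $\beta\le e\le r-1$ and $1\le m\le\beta$. Then all bundles $[x,y,z]$ are good.
\end{proposition}

\begin{proof}
Call an integer $e$ \emph{saturated} if every $[x,y,e]$ is good. For this it suffices that $\{e,y\}$ be saturated for $N-1$ consecutive values of $y$. Indeed, $[x,y,e]$ is then good for all $x,y$ in an interval of $N$ integers, and we apply Lemma~\ref{stair} twice.

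\emph{Step 1. Every $e\in[\alpha,r-1]$ is saturated.} By hypothesis, $\{e,y\}$ is saturated for $|y-e|\le\beta$. We prove the same for $y=e-\beta-1,\dots,e-\alpha$ by descending induction. It suffices to check $[e,y,b]$ for $e-\alpha\le b\le e+\beta+1$.

For $y<b\le e+\beta$ the pair $\{e,b\}$ is saturated. For $b<y$ we use \eqref{win}. The only exception occurs when $\alpha=2\beta+2$ and $(y,b)=(e-\beta-1,e-\alpha)$, and it is covered by Lemma~\ref{pairs}. For $b=e+\beta+1$ we use Lemma~\ref{wall} with $w=e+\beta$ and $\gamma=b-y$. Its first hypothesis holds because $h\le2\beta+1$.

It follows that all pairs in $[\beta+1,r-1]$ are saturated, since such a pair either meets $[\alpha,r-1]$ or has difference at most $\beta$. Moreover,
\begin{equation}\label{box}
[x,y,z]\text{ is good for }r-1\ge x>y>z\ge0,
\end{equation}
because either $y\ge\beta+1$, or $x\ge\alpha$, or \eqref{win} applies.

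\emph{Step 2. All pairs in $[0,r-1]$ are saturated.} Use descending induction on $c=\beta,\dots,0$. Assume that all pairs in $[c+1,r-1]$ are saturated, and let $c<a\le r-1$. We must show that $\{a,c\}$ is saturated.

Apply Lemma~\ref{wall} with $e=a$, $w=r-1$ and $\gamma=r-c$. Its first hypothesis holds because $r-h>c$. It shows that $[r,a,c]$ is good. Together with \eqref{box} this gives
\begin{equation}\label{boxx}
[x,c,b]\text{ is good for }c<x\le r-1\text{ and }0\le b\le r .
\end{equation}
So it suffices to show that $[a,c,-1]$ or $[r+1,a,c]$ is good. There are three cases.

If $a\ge\alpha$, use Step 1.

If $\beta+1\le a<\alpha$, apply Lemma~\ref{rows} with $e=c$ and $\gamma=a+1$. Its first list has $b\le r$. Its second list has $b\ge0$ and $x\le c+a\le r-1$. Both are covered by \eqref{boxx}, so $[a,c,-1]$ is good.

If $a\le\beta$, use descending induction on $a$. Apply Lemma~\ref{wall} with $e=c$, $w=r-1$ and $\gamma=r+1-a$. The bundles $[x,y,c]$ with $a<y\le r-1$ are already good. This gives the first hypothesis, as $r-h>\beta$. The remaining bundles are $[r,a,c]$, $[r,a-1,c]$ and $[r+1,a,c]$. The first two are zero or covered by \eqref{boxx}, so the third is good.

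\emph{Step 3.} Let $0\le e\le r-1$. Lemma~\ref{wall} with $w=r-1$ and $\gamma=N-1$ shows that $[r,e,-1]$ is good. Every other triple in $[-1,r]$ contains a pair from $[0,r-1]$. So all triples in this interval of $N$ integers are good. Applying Lemma~\ref{stair} to each entry in turn finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
The collection $\fE$ was constructed in Section~\ref{s:rect}.

If $3\nmid r$, then $\alpha-\beta-1\ge\beta$. By Lemma~\ref{pairs}, Proposition~\ref{full} applies to $\cD$. So $\cD$ contains all $\cO(t)$, which proves (i).

Let $r=3\beta$. By Proposition~\ref{res}, the admissible subcategory $\langle R_\beta,\dots,R_{2\beta-1},\cD\rangle$ contains $C(e)=[e+2\beta+1,e+\beta,e]$ for all $\beta\le e\le r-1$. By \eqref{win} it contains $[e+\beta,e,b]$ for $e-\beta\le b\le e+2\beta$. So the pairs $\{e+\beta,e\}$ are saturated. By Lemma~\ref{pairs} and Proposition~\ref{full}, this subcategory is $\Db(X)$. Thus $\cR$ is generated by $\beta$ completely orthogonal exceptional objects, which $\tau$ permutes cyclically up to shift.

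Let $T$ be any one of them. The objects $\tau^tT$ with $t\in J$ are these generators, up to shift. By Proposition~\ref{rot} and Serre duality, the right mutation of $\tau^tT$ through $\fE,\dots,\fE(t-1)$ is $T(t)$. This proves (ii).

For $N=8$, statement (iii) is the main theorem of \cite{G}. Otherwise $\beta\ge4$. Take $R$ as in Proposition~\ref{Tb}. It is a direct sum of shifts of the generators of $\cR$. After replacing $R$ by one summand, we may use it as the object in (ii), and $T=\RR_{\fT_{\beta-2}}(R)$ is still a vector bundle. Write $\fE=(\fT_{\beta-2},\fE')$. Mutate each inserted $R(t)$ to the right through $\fT_{\beta-2}(t)$. Then move the initial $\fT_{\beta-2}$ to the end as $\fT_{\beta-2}(r)$. This proves (iii), with the block $(\fE',\fT_{\beta-2}(1))$.

Finally, $J=\{0,\dots,\beta-1\}$ gives a minimal Lefschetz collection. When $r=3\beta$, the rank of $K_0(X)$ is congruent to $\beta$ modulo $r$, so no full collection has $r$ equal blocks.
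\end{proof}

\section{Applications}\label{s:app}

\begin{corollary}\label{d}
Let $d$ be a divisor of $r$ with $3\nmid r/d$. Then $X$ has a full rectangular Lefschetz collection with $r/d$ blocks with respect to $\cO(d)$.
\end{corollary}

\begin{proof}
If $3\nmid r$, group the blocks of \eqref{rect}. Otherwise write $d=3d'$ and $m=r/d$, so that $\beta=d'm$. Take $J=\{t+dj:0\le t<d',\ 0\le j<m\}$ in Theorem~\ref{main}(ii). These numbers are distinct modulo $\beta$ because $3\nmid m$.
\end{proof}

Suppose that a smooth projective variety $W$ has a rectangular Lefschetz decomposition with $m$ blocks with respect to a line bundle $\mathcal L$, and $\omega_W\cong\mathcal L^{-m}$. By \cite[Theorem~3.5 and Corollary~3.7]{K19}, the first $m-1$ blocks restrict fully faithfully to a semiorthogonal collection on any smooth divisor in $|\mathcal L|$. Their orthogonal has Serre functor $[\dim W+1-2m]$. Corollary~\ref{d} therefore gives the following.

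\begin{corollary}
Let $d$ be a divisor of $N-2$ with $3\nmid(N-2)/d$. The derived category of a smooth divisor of degree $d$ in $\IGr(3,N)$ has a semiorthogonal decomposition into an exceptional collection and a category with Serre functor $[\,3N-11-2(N-2)/d\,]$. In particular, if $N\not\equiv2\pmod3$, then for a smooth hyperplane section this Serre functor is $[N-7]$.
\end{corollary}

For $N=8$ and $d=3$ this is the Calabi--Yau category of dimension $9$ found in \cite{G}.

\end{document}
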